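\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Translation-Invariant Gibbs States of the Ising Model:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Raoufi's theorem: on an amenable transitive graph,
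every automorphism-invariant Gibbs state of the ferromagnetic Ising model is a
mixture of the plus and minus states. The proof covers all temperatures and all
invariant, irreducible, summable interactions. It uses random currents only in
finite volume, and its main step is a second-moment bound on the number of
bridges separating two vertices. The only results we quote are Griffiths'
inequalities.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and history of the problem.}
Let $\sfG$ be a connected, locally finite, transitive graph, which we identify
with its vertex set. Attach a coupling constant $J_{xy}=J_{yx}$ to each pair of
distinct vertices, and set $J_{xx}=0$. For $\Lambda\subset\sfG$ finite,
$\zeta\in\{-1,0,1\}^{\sfG}$ and $\beta\in[0,\infty)$, the Ising measure
$\langle\cdot\rangle^\zeta_{\Lambda,\beta}$ gives $\sigma\in\{\pm1\}^\Lambda$ a
probability proportional to
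\[
\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y
+\beta\sum_{x\in\Lambda,\;y\notin\Lambda}J_{xy}\sigma_x\zeta_y\Big).
\]
A probability measure $\mu$ on $\{\pm1\}^\sfG$ is a \emph{Gibbs state} if
$\mu[f]=\int\langle f\rangle^\zeta_{\Lambda,\beta}\,d\mu(\zeta)$ for all finite
$\Lambda$ and all functions $f$ of the spins in $\Lambda$. Letting
$\Lambda\uparrow\sfG$ with $\zeta\equiv1$, $-1$ or $0$ produces the \emph{plus},
\emph{minus} and \emph{free} states $\langle\cdot\rangle^+_\beta$,
$\langle\cdot\rangle^-_\beta$ and $\langle\cdot\rangle^0_\beta$.

Whether the invariant Gibbs states are exactly the mixtures of the first two is
an old question. Lebowitz \cite{Leb77} showed that they are whenever the energy
is continuous at $\beta$, which leaves out at most countably many temperatures.
For the nearest-neighbor model on $\bbZ^2$, Aizenman \cite{Aiz80} and Higuchi
\cite{Hig81} classified all Gibbs states. On $\bbZ^d$ with $d\ge3$, Bodineau
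\cite{Bod06} treated $\beta>\beta_c$, and the critical point was settled in
\cite{AF86,ADS15}.

Raoufi \cite{Rao20} then gave a positive answer for all amenable transitive
graphs and all temperatures, with interactions of arbitrary range. To our
knowledge, his is the only proof in this generality. A version for the
$\varphi^4$ model is proved in \cite{GPPS22}. Recently, Hansen and Klausen
\cite{HK26} showed that, on one-ended amenable transitive graphs, an infinite
cluster of the double random current has one end. For the sum of a free and a
plus current, which is the case relevant here, they use Raoufi's theorem as an
input, and they point out that their work does not reprove it. The purpose of
this article is to give a simpler proof of that theorem.

\paragraph{Statement of the result.}
We assume that $\sfG$ is \emph{amenable}: the ratio $|\partial A|/|A|$ can be
made arbitrarily small with $A$ finite, where $\partial A$ is the set of vertices
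outside $A$ that have a neighbor in $A$. Let $\Gamma$ be a group of automorphisms
acting transitively on $\sfG$. A \emph{bond} is a pair $e=\{x,y\}$ with
$J_e:=J_{xy}>0$; it need not be an edge of $\sfG$. The hypotheses on the
interaction are those of \cite{Rao20}:
\begin{itemize}[noitemsep,leftmargin=3.5em]
\item[\textbf{(C1)}] $J_{xy}\ge0$ for all $x,y$;
\item[\textbf{(C2)}] $J_{\gamma x,\gamma y}=J_{xy}$ for all $x,y$ and all
$\gamma\in\Gamma$;
\item[\textbf{(C3)}] any two vertices are joined by a path of bonds;
\item[\textbf{(C4)}] $\sum_yJ_{xy}<\infty$ for all $x$.
\end{itemize}

\begin{theorem}[Raoufi]\label{thm:main}
Suppose that $\sfG$ is amenable and that \emph{(C1--C4)} hold. If $\beta\ge0$ and
$\mu$ is a $\Gamma$-invariant Gibbs state at inverse temperature $\beta$, then
\[
\mu=\lambda\,\langle\cdot\rangle^+_\beta+(1-\lambda)\,\langle\cdot\rangle^-_\beta
\qquad\text{for some }\lambda\in[0,1].
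\]
\end{theorem}

As in \cite{Rao20}, the difficulty lies in the following statement.

\begin{proposition}\label{prop:main}
Under the same assumptions,
$\langle\sigma_x\sigma_y\rangle^+_\beta=\langle\sigma_x\sigma_y\rangle^0_\beta$
for every bond $\{x,y\}$.
\end{proposition}

This proposition is also the source of the corollaries in \cite{Rao20}:
continuity of the magnetization away from $\beta_c$, differentiability of the
free energy, and uniqueness of the FK-Ising measure. We do not repeat their
derivation.

\paragraph{About the proof.}
We start from the same picture as Raoufi. If Proposition~\ref{prop:main} fails,
the sum of a free and a plus current has a positive density of bridges, and the
argument of Burton and Keane \cite{BK89} places these bridges along a single
line. To exclude such a line, \cite{Rao20} uses the ergodicity of infinite-volume
currents, studies flows in their infinite cluster, and performs surgeries on
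their sources. It then argues separately according to whether the free state has
long-range order and whether the free current percolates.

We replace all of this by one inequality, Lemma~\ref{lem:key}. It implies that,
among $N$ well-separated bonds, the expected number of bridges separating two
given vertices is $O(\sqrt N)$. Summed over $N^2$ pairs of vertices, this gives
$O(N^{5/2})$ separations, whereas order $N$ bridges on a line produce order $N^3$
of them. The idea behind the inequality is Landau's argument against order in one
dimension. The product $\tau$ of a plus and a free configuration can be sampled
by giving independent signs to the clusters of the current. Reversing $\tau$ on
one side of a randomly chosen bridge turns out to have almost no effect on its
law, so that this bridge can rarely lie between two given vertices.

Lemma~\ref{lem:key} and the counting of triples are what we believe to be new.
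The other ingredients are known, and we prove them in the form we need. Random
currents go back to \cite{GHS70,Aiz82}, and the sum of a free and a plus current
was introduced in \cite{ADS15}. The description of double currents by a cluster
weight, and their relation to $\tau$, can be found in \cite{Lis17,Lis22}.
Identity \eqref{eq:b} is an exact form of an estimate in \cite{ADS15,Rao20}.
Lemma~\ref{lem:BK} is the Burton--Keane argument, which was applied to long-range
models in \cite{GKN92} and to currents in \cite{ADS15}. The change of variables
$(\sigma,\sigma')\mapsto(\sigma,\tau)$ is Ginibre's \cite{Gin70}, and the passage
from Proposition~\ref{prop:main} to Theorem~\ref{thm:main} is due to Lebowitz
\cite{Leb77}.

Section~2 sets up the representation. Section~3 contains the proof of
Proposition~\ref{prop:main}, and Section~4 that of Theorem~\ref{thm:main}. We
close with two questions.

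\section{Random Current Representation}

\paragraph{Notation and standard facts.}
If $\beta=0$ or $\sfG$ is finite there is nothing to prove, so we assume that
$\sfG$ is infinite and fix $\beta>0$, which we omit from the notation. Write
$\sigma_A=\prod_{x\in A}\sigma_x$ and $K_e=\beta J_e$, and let $E(A)$ be the set
of bonds contained in $A$. The ball of radius $r$ around $x$ in $\sfG$ is
$\sfB_r(x)$, and $\sfB_r=\sfB_r(o)$ for a fixed vertex $o$.

\emph{Griffiths' inequalities} (see \cite{Gin70} or \cite[Chapter~3]{FV17})
concern finitely many spins with weight $\exp(\sum_Ac_A\sigma_A)$, where all
$c_A\ge0$. They state that $\langle\sigma_A\rangle\ge0$ and
$\langle\sigma_A\sigma_{A'}\rangle\ge\langle\sigma_A\rangle\langle\sigma_{A'}\rangle$.
In particular, correlations increase with each $c_A$. Hence, for
$A\subset\Lambda'\subset\Lambda$,
\begin{equation}\label{eq:mono}
\langle\sigma_A\rangle^0_{\Lambda'}\le\langle\sigma_A\rangle^0_{\Lambda}
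\le\langle\sigma_A\rangle^+_{\Lambda}\le\langle\sigma_A\rangle^+_{\Lambda'},
\end{equation}
and this remains true if couplings of bonds disjoint from $\Lambda'$ are replaced
by other nonnegative values. By \eqref{eq:mono}, the free and plus states are
$\Gamma$-invariant and are the limits along any finite sets
$\Lambda_r\supset\sfB_r$.

Fix finite sets $W_\ell$ with $|\partial W_\ell|/|W_\ell|\to0$, and put
$b(\Lambda)=\sum_{x\in\Lambda,\,y\notin\Lambda}J_{xy}$. As $\ell\to\infty$,
\begin{equation}\label{eq:folner}
\frac{|\{x:\sfB_r(x)\subset W_\ell\}|}{|W_\ell|}\to1\quad\text{for every }r,
\qquad\text{and}\qquad \frac{b(W_\ell)}{|W_\ell|}\to0.
\end{equation}
Indeed, at most $|\sfB_r||\partial W_\ell|$ vertices of $W_\ell$ are within
distance $r$ of its complement. By (C4), the upper limit of the second ratio is
then at most $\sum_{y\notin\sfB_r}J_{oy}$, which tends to $0$ with $r$.

\paragraph{The current.}
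Let $\Lambda$ be finite and let $h_x=\beta\sum_{y\notin\Lambda}J_{xy}$ for
$x\in\Lambda$. A \emph{current} is a map $\bfn:E(\Lambda)\to\{0,1,2,\dots\}$,
which we view as a multigraph on $\Lambda$ with $\bfn_e$ copies of $e$. A bond is
\emph{open} if $\bfn_e>0$. The connected components are called \emph{clusters},
and their number, isolated vertices included, is $k(\bfn)$. We write
$u\leftrightarrow v$ if $u$ and $v$ are in the same cluster. The \emph{sources}
of $\bfn$ are its vertices of odd degree; they form the set $\partial\bfn$.
Define a probability measure on currents, with expectation $\bbE_\Lambda$, by
\[
\bbP_\Lambda[\bfn]\;\propto\;2^{k(\bfn)}w(\bfn),\qquad
w(\bfn)=\prod_{e\in E(\Lambda)}\frac{(2K_e)^{\bfn_e}}{\bfn_e!}
\prod_{x\in\partial\bfn}\tanh h_x .
\]
(This is the law of the restriction to $E(\Lambda)$ of the sum of a free and a
plus current, but we will not need that fact.)

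A bond $e$ is a \emph{bridge} if $\bfn_e=1$ and deleting $e$ splits its cluster
into two parts, the \emph{sides} of $e$. Call this event $\calB_e$. Let
$\calS_e(u,v)$ be the event that $e$ is a bridge with $u$ in one side and $v$ in
the other; we then say that $e$ \emph{separates} $u$ and $v$.

Let $\dbl{\cdot}_\Lambda$ be the expectation over two independent configurations,
$\sigma$ with law $\langle\cdot\rangle^+_\Lambda$ and $\sigma'$ with law
$\langle\cdot\rangle^0_\Lambda$. Set
\[
\tau_x=\sigma_x\sigma'_x,\qquad
\xi_e=K_e(\sigma_e-\sigma'_e)=K_e\sigma_e(1-\tau_e).
\]

\begin{lemma}\label{lem:rep}
For $u,v,x\in\Lambda$ and distinct $e,f\in E(\Lambda)$,
\begin{align}
\dbl{\tau_u\tau_v}_\Lambda&=\bbP_\Lambda[u\leftrightarrow v],\label{eq:a}\\
\dbl{\xi_e}_\Lambda&=\bbP_\Lambda[\calB_e],\label{eq:b}\\
\dbl{\xi_e\xi_f}_\Lambda&\ge\bbP_\Lambda[\calB_e\cap\calB_f],\label{eq:c}\\
\dbl{\xi_e\tau_u\tau_v}_\Lambda&=\bbP_\Lambda[\calB_e,\,u\leftrightarrow v]
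-2\,\bbP_\Lambda[\calS_e(u,v)],\label{eq:d}\\
\bbP_\Lambda[x\in\partial\bfn]&\le h_x.\label{eq:e}
\end{align}
\end{lemma}

\begin{proof}
In the variables $(\sigma,\tau)$, the weight of a pair of configurations is
$\prod_e\exp(K_e\sigma_e(1+\tau_e))\prod_x\exp(h_x\sigma_x)$. For each bond,
\begin{align*}
\exp\big(K_e\sigma_e(1+\tau_e)\big)
&=\sum_{\bfn_e\ge0}\frac{(2K_e\sigma_e)^{\bfn_e}}{\bfn_e!}\,
\ind[\bfn_e=0\text{ or }\tau_e=1],\\
\xi_e\exp\big(K_e\sigma_e(1+\tau_e)\big)&=2K_e\sigma_e\,\ind[\tau_e=-1].
\end{align*}
The second line is the term $\bfn_e=1$ of the first, with the constraint on
$\tau_e$ reversed. Given $D\subset E(\Lambda)$, use the second line on $D$ and the
first line elsewhere. The sum over $\sigma_x$ then gives $2\sinh h_x$ if
$x\in\partial\bfn$, and $2\cosh h_x$ otherwise. Thus, for every function $F$,
\begin{equation}\label{eq:expansion}
\dbl{F(\tau)\textstyle\prod_{e\in D}\xi_e}_\Lambda
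=\frac1Z\sum_{\bfn:\;\bfn\equiv1\text{ on }D}w(\bfn)
\sum_{\tau\in\Sigma(\bfn,D)}F(\tau),
\end{equation}
where $Z$ does not depend on $F$ or $D$, and $\Sigma(\bfn,D)$ is the set of $\tau$
with $\tau_e=-1$ on $D$ and $\tau_e=1$ on all other open bonds.

If $\Sigma(\bfn,D)$ is not empty, it consists of the $2^{k(\bfn)}$ configurations
obtained from one of its elements by reversing the signs on some clusters. Taking
$D=\emptyset$ and $F=1$, we find $Z=\sum_\bfn2^{k(\bfn)}w(\bfn)$. If all bonds of
$D$ are bridges, then $\Sigma(\bfn,D)$ is not empty: start from $\tau\equiv1$ and
reverse one side of each bridge in turn. If $\bfn_e=1$ and $e$ lies on a cycle,
then $\Sigma(\bfn,\{e\})$ is empty, because the product of the $\tau_f$ around a
cycle is $1$. This proves \eqref{eq:b} and \eqref{eq:c}.

Now let $D=\emptyset$, or let $D=\{e\}$ with $e$ a bridge. The average of
$\tau_u\tau_v$ over $\Sigma(\bfn,D)$ is $0$ if $u$ and $v$ are in different
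clusters. It is $-1$ if $D=\{e\}$ and $e$ separates them, and it is $1$ in all
other cases. This proves \eqref{eq:a} and \eqref{eq:d}.

Finally, replacing the factor $e^{h_x\sigma_x}$ by $\sigma_x\sinh h_x$ in the
expansion of $Z$ retains exactly the currents with $x\in\partial\bfn$. Hence
\[
\bbP_\Lambda[x\in\partial\bfn]
=\sinh h_x\,\langle\sigma_xe^{-h_x\sigma_x}\rangle^+_\Lambda
\le e^{-h_x}\sinh h_x\le h_x.\qedhere
\]
\end{proof}

For $Q\subset\Lambda$, let $\calT_Q$ be the event that, after all bonds of $E(Q)$
are erased, at least three clusters meet both $Q$ and $\partial\bfn$. Here
$\partial\bfn$ is the set of sources before the erasure. The next lemma is the
only step of the proof of Proposition~\ref{prop:main} that uses amenability.

\begin{lemma}\label{lem:BK}
Let $Q$ be a finite set such that the graph $(Q,E(Q))$ is connected. There are
finite sets $\Lambda_r\supset\sfB_r$ such that $\bbP_{\Lambda_r}[\calT_Q]\to0$ as
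$r\to\infty$.
\end{lemma}

\begin{proof}
Let $\calT'_Q$ be the event that $\calT_Q$ occurs and that the open bonds of
$E(Q)$ connect $Q$. Fix a spanning tree $T$ of $(Q,E(Q))$, and consider the map
that changes every value $\bfn_e=0$ with $e\in T$ into $2$. It preserves the
sources, so it sends $\calT_Q$ into $\calT'_Q$. It is at most $2^{|T|}$-to-one,
lowers $k(\bfn)$ by at most $|T|$, and multiplies $w(\bfn)$ by at least
$\prod_{e\in T}\min(1,2K_e^2)$. Therefore
$\bbP_\Lambda[\calT_Q]\le C\,\bbP_\Lambda[\calT'_Q]$, with a constant $C$ that
does not depend on $\Lambda$ and is the same for all translates $\gamma Q$,
$\gamma\in\Gamma$.

Let $Q_1,\dots,Q_m\subset\Lambda$ be disjoint translates of $Q$. We claim that at
most $|\partial\bfn|$ of the events $\calT'_{Q_j}$ occur. In the multigraph
$\bfn$, attach a new pendant vertex to each source, and contract to a point each
$Q_j$ for which $\calT'_{Q_j}$ occurs. Take a minimal subgraph that connects any
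two pendant vertices lying in the same component. It is a forest, and all its
leaves are pendant vertices. Each contracted $Q_j$ is connected to three pendant
vertices, one for each of the three clusters in the definition of $\calT_{Q_j}$.
Every path between two of these passes through $Q_j$; otherwise, as the other
contracted sets are connected and disjoint from $Q_j$, two of the three clusters
would be joined by an open path avoiding $Q_j$. So $Q_j$ has degree at least $3$
in the forest. A finite forest has no more such vertices than it has leaves, which
proves the claim. With \eqref{eq:e}, we obtain
\begin{equation}\label{eq:BK}
\sum_{j=1}^m\bbP_\Lambda[\calT_{Q_j}]\le C\,\bbE_\Lambda|\partial\bfn|
\le C\beta\,b(\Lambda).
\end{equation}

Fix $r$ with $Q\subset\sfB_r$. By \eqref{eq:folner} and a greedy choice, for large
$\ell$ the set $W_\ell$ contains $m\ge|W_\ell|/(2|\sfB_{2r}|)$ disjoint balls
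$\gamma_j\sfB_r$, with $\gamma_j\in\Gamma$. Apply \eqref{eq:BK} with
$\Lambda=W_\ell$ and $Q_j=\gamma_jQ$. Since $b(W_\ell)/m\to0$, there are $\ell$
and $j$ with $\bbP_{W_\ell}[\calT_{\gamma_jQ}]\le1/r$. Take
$\Lambda_r=\gamma_j^{-1}W_\ell$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

We begin with the main estimate, which says that few bridges separate two given
vertices.

\begin{lemma}\label{lem:key}
Let $e_1,\dots,e_N\in E(\Lambda)$ be distinct, and let $X=\sum_i\xi_{e_i}$. For
all $u,v\in\Lambda$,
\[
\sum_{i=1}^N\bbP_\Lambda[\calS_{e_i}(u,v)]\le\sqrt{N+\Var_\Lambda X},
\]
where the variance is taken under $\dbl{\cdot}_\Lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be the number of bridges among $e_1,\dots,e_N$. By \eqref{eq:b}, $X$ and
$Y$ have the same mean $a$. By \eqref{eq:c},
$\bbE_\Lambda[Y^2]\le N+\dbl{X^2}_\Lambda$, so
$\Var_\Lambda Y\le N+\Var_\Lambda X$. Summing \eqref{eq:d} over the $e_i$ and
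using \eqref{eq:a} gives
\[
2\sum_{i=1}^N\bbP_\Lambda[\calS_{e_i}(u,v)]
=\bbE_\Lambda\big[(Y-a)\,\ind[u\leftrightarrow v]\big]
-\dbl{(X-a)\,\tau_u\tau_v}_\Lambda.
\]
By the Cauchy--Schwarz inequality, the right-hand side is at most
$\sqrt{\Var_\Lambda Y}+\sqrt{\Var_\Lambda X}$.
\end{proof}

To bound the variance of $X$, we choose the bonds far apart.

\begin{lemma}\label{lem:cov}
For every bond $e$ and every $N$, there are distinct translates $e_1,\dots,e_N$ of
$e$ such that $\Cov(\sigma_{e_i},\sigma_{e_j})\le1/N$ for all $i\ne j$, in both
the plus and the free state.
\end{lemma}

\begin{proof}
Let $K=K_e$, and let $f,g$ be translates of $e$ with $f\subset\sfB_r$ and
$g\cap\sfB_r=\emptyset$. In either state, and for either sign,
\[
\frac{\langle\sigma_f\exp(\pm K\sigma_g)\rangle}{\langle\exp(\pm K\sigma_g)\rangle}
=\langle\sigma_f\rangle
\pm\frac{\sinh K\,\Cov(\sigma_f,\sigma_g)}{\langle\exp(\pm K\sigma_g)\rangle}.
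\]
The left-hand side is the mean of $\sigma_f$ after the coupling of $g$ is doubled
or removed. By \eqref{eq:mono}, it lies between
$\langle\sigma_f\rangle^0_{\sfB_r}$ and $\langle\sigma_f\rangle^+_{\sfB_r}$. Using
the sign $+$ in the plus state and the sign $-$ in the free state, we get
\begin{align*}
\sinh K\,\Cov^+(\sigma_f,\sigma_g)
&\le\exp(K)\big(\langle\sigma_f\rangle^+_{\sfB_r}-\langle\sigma_f\rangle^+\big),\\
\sinh K\,\Cov^0(\sigma_f,\sigma_g)
&\le\exp(K)\big(\langle\sigma_f\rangle^0-\langle\sigma_f\rangle^0_{\sfB_r}\big).
\end{align*}
For fixed $f$, both bounds tend to $0$ as $r\to\infty$. It therefore suffices to
choose the $e_i$ one at a time, each outside a sufficiently large ball containing
the previous ones.
\end{proof}

The last lemma is deterministic. It says that, unless $\calT_Q$ occurs, the
bridges in $Q$ lie on a line.

\begin{lemma}\label{lem:line}
Let $e_1,e_2,e_3\in E(Q)$ be distinct bridges of $\bfn$, and let $x_i\in e_i$. If
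$\calT_Q$ does not occur, then $e_i$ separates $x_j$ and $x_k$ for some
permutation $(i,j,k)$ of $(1,2,3)$.
\end{lemma}

\begin{proof}
Suppose that there is no such permutation. Then each $e_i$ has a side $C_i$
containing neither $x_j$ nor $x_k$. As $e_j$ and $e_k$ are open, $C_i$ contains
none of their endpoints, while it does contain an endpoint of $e_i$. Hence
$C_1,C_2,C_3$ are distinct clusters of the current with $e_1,e_2,e_3$ erased.

Exactly one edge of $\bfn$ leaves $C_i$, so the degrees in $C_i$ have an odd sum
and $C_i$ contains a source. Follow a path in $C_i$ from this source to the
endpoint of $e_i$, and stop at its first visit to $Q$. The three resulting paths
use no bond of $E(Q)$, and they lie in different clusters once $E(Q)$ is erased.
Thus $\calT_Q$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix a bond $e$. Let $K=K_e$ and
$\Delta=\langle\sigma_e\rangle^+-\langle\sigma_e\rangle^0$, which is nonnegative
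by \eqref{eq:mono}. Given $N$, take $e_1,\dots,e_N$ from Lemma~\ref{lem:cov} and
pick $x_i\in e_i$. By (C3), these bonds are contained in a finite set $Q$ with
$(Q,E(Q))$ connected. Take the sets $\Lambda_r$ from Lemma~\ref{lem:BK}.

As before, let $X=\sum_i\xi_{e_i}$ and let $Y$ be the number of bridges among the
$e_i$. By \eqref{eq:b}, the independence of $\sigma$ and $\sigma'$, and the choice
of the $e_i$,
\[
\lim_{r\to\infty}\bbE_{\Lambda_r}[Y]=NK\Delta,\qquad
\lim_{r\to\infty}\Var_{\Lambda_r}X\le2K^2\Big(N+\frac{N(N-1)}N\Big)\le4K^2N.
\]
Applying Lemma~\ref{lem:line} to each triple of bridges gives
\[
\frac{(Y-2)_+^3}6\le\binom Y3
\le\sum_{j<k}\;\sum_{i=1}^N\ind[\calS_{e_i}(x_j,x_k)]+N^3\,\ind[\calT_Q].
\]
Take expectations under $\bbP_{\Lambda_r}$, using Jensen's inequality on the left
and Lemma~\ref{lem:key} on the right. Letting $r\to\infty$, we obtain
\[
(NK\Delta-2)_+^3\le3\sqrt{1+4K^2}\;N^{5/2}.
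\]
Since $N$ is arbitrary, $\Delta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For completeness, we include the argument of Lebowitz \cite{Leb77}. Let $\mu$ be a
$\Gamma$-invariant Gibbs state.

\paragraph{First step: two inequalities.}
Sample $\sigma$ from $\langle\cdot\rangle^+_\Lambda$ and, independently, $\sigma'$
from $\langle\cdot\rangle^\zeta_\Lambda$. Given $\tau=\sigma\sigma'$, the
configuration $\sigma$ is an Ising model with couplings $K_e(1+\tau_e)\ge0$ and
fields $\beta\sum_{y\notin\Lambda}J_{xy}(1+\tau_x\zeta_y)\ge0$. By Griffiths'
first inequality, $\sigma_AF(\tau)$ has a nonnegative mean whenever $F\ge0$.
Choose $F=1\pm\tau_A$ and $F=(1-\tau_A)(1\pm\tau_{A'})$, integrate over $\zeta$
with respect to $\mu$, and let $\Lambda\uparrow\sfG$. For all finite $A$ and $A'$,
this gives
\begin{align}
|\mu[\sigma_A]|&\le\langle\sigma_A\rangle^+,\label{eq:leb1}\\
\big|\langle\sigma_A\sigma_{A'}\rangle^+\mu[\sigma_{A'}]
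-\langle\sigma_{A'}\rangle^+\mu[\sigma_A\sigma_{A'}]\big|
&\le\langle\sigma_A\rangle^+-\mu[\sigma_A].\label{eq:leb2}
\end{align}

\paragraph{Second step: the energy of $\mu$.}
Let $U=\sum_{e\in E(\Lambda)}J_e\sigma_e$ and
\[
\psi^\zeta(s)=\log\sum_{\sigma\in\{\pm1\}^\Lambda}
\exp\Big(sU+\beta\sum_{x\in\Lambda,\;y\notin\Lambda}J_{xy}\sigma_x\zeta_y\Big).
\]
These functions are convex, and $|\psi^\zeta-\psi^0|\le\beta\,b(\Lambda)$. So for
$0\le s<\beta$,
\[
\langle U\rangle^\zeta_{\Lambda,\beta}
\ge\frac{\psi^\zeta(\beta)-\psi^\zeta(s)}{\beta-s}
\ge\frac{\psi^0(\beta)-\psi^0(s)-2\beta\,b(\Lambda)}{\beta-s}
\ge\langle U\rangle^0_{\Lambda,s}-\frac{2\beta\,b(\Lambda)}{\beta-s}.
\]
Integrate over $\zeta$, take $\Lambda=W_\ell$, divide by $|W_\ell|/2$, and let
$\ell\to\infty$. By the invariance of $\mu$, \eqref{eq:folner} and Griffiths'
inequalities, for every $r$,
\[
\sum_yJ_{oy}\,\mu[\sigma_o\sigma_y]
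\ge\sum_{y\in\sfB_r}J_{oy}\,\langle\sigma_o\sigma_y\rangle^0_{\sfB_r,s}.
\]
Let $s\uparrow\beta$ and then $r\to\infty$. The right-hand side tends to
$\sum_yJ_{oy}\langle\sigma_o\sigma_y\rangle^0$, which equals
$\sum_yJ_{oy}\langle\sigma_o\sigma_y\rangle^+$ by Proposition~\ref{prop:main}.
Comparing term by term with \eqref{eq:leb1}, and using invariance, we conclude
that $\mu[\sigma_e]=\langle\sigma_e\rangle^+$ for every bond $e$.

\paragraph{Third step: all correlations.}
Suppose that $\langle\sigma_A\rangle^+>0$, and let $e$ be a bond. By Griffiths'
second inequality and \eqref{eq:mono},
$\langle\sigma_{A\triangle e}\rangle^+\ge\langle\sigma_A\rangle^+\tanh K_e>0$. By
the second step and \eqref{eq:leb2} applied to the pair $(e,A)$, the ratio
$\mu[\sigma_A]/\langle\sigma_A\rangle^+$ does not change when $A$ is replaced by
$A\triangle e$. By (C3), finitely many such replacements lead from $A$ to any
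finite set whose cardinality has the same parity.

Starting from $A=\emptyset$, we get $\mu[\sigma_A]=\langle\sigma_A\rangle^+$
whenever $|A|$ is even. Likewise, there is $t\in[-1,1]$ with
$\mu[\sigma_A]=t\langle\sigma_A\rangle^+$ whenever $|A|$ is odd. (If all odd
correlations of the plus state vanish, then by \eqref{eq:leb1} we may take $t=0$.)
Since $\langle\sigma_A\rangle^-=(-1)^{|A|}\langle\sigma_A\rangle^+$, and since
correlations determine the measure, the theorem holds with $\lambda=(1+t)/2$.
\qed

\section{Further Questions}

Lemma~\ref{lem:key} is an explicit finite-volume inequality that uses neither
transitivity nor amenability. The rest of the argument relies on the convergence
in \eqref{eq:mono}, for which we used no rate.

\begin{question}
Can the proof be made quantitative, so as to give a modulus of continuity for
$\beta\mapsto\langle\sigma_e\rangle^+_\beta$ in terms of $J$ and the isoperimetry
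of $\sfG$?
\end{question}

The spins enter Lemma~\ref{lem:rep} only through a change of variables and a
Taylor expansion, which suggests trying other single-site distributions.

\begin{question}
Is there an analogue of Lemma~\ref{lem:key} for the $\varphi^4$ model that gives
the classification in \cite{GPPS22} without tangled currents?
\end{question}

\end{document}
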